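\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tn}[1]{|||#1|||}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{A necessary and sufficient condition for the existence of solutions\\
to the critical fractional semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the fractional semilinear heat equation with the Fujita exponent
has a local nonnegative solution if and only if the initial measure satisfies
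one linear trace inequality with explicit constants.
We also find the best constant in the existence theorem of Ioku, Ishige, and Kawakami
for uniformly local weak Zygmund type spaces, and prove that it is attained.
\end{abstract}

\section{Introduction}
We study the Cauchy problem
\begin{equation}
\tag{P}
\left\{
\begin{array}{ll}
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=|u|^{p-1}u, & x\in\R^n,\ t>0,\\[4pt]
u(\cdot,0)=\mu & \mbox{in }\R^n,
\end{array}
\right.
\end{equation}
where $n\ge1$, $\theta\in(0,2]$, and $\mu$ is a Radon measure or a locally integrable function.
The exponent $p$ is always the critical one of Fujita and Sugitani \cite{F,S}, and we write
$$
p=1+\frac{\theta}{n},\qquad \alpha:=\frac n\theta=\frac1{p-1},\qquad q:=1+\alpha=\frac p{p-1}.
$$
The following is known about the solvability of problem (P).
\begin{itemize}
\item[(1)] (Necessity)
A nonnegative local solution can exist only if $\mu(B(x,\sigma))=O(|\log\sigma|^{-\alpha})$
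as $\sigma\to0$, uniformly in $x$. See \cite{BP} for $\theta=2$ and \cite{HI} for $\theta\in(0,2]$.
\item[(2)] (Sufficiency)
For $\gamma\ge0$ and $\rho>0$ put
$$
\tn{f}_{\gamma;\rho}:=\sup\left\{\left[\log\left(e+\frac1{|E|}\right)\right]^\gamma\int_E|f|\,dx\,:\,
E\subset B(z,\rho),\ |E|>0,\ z\in\R^n\right\}.
$$
This is the norm of the uniformly local weak Zygmund type space
${\mathfrak L}^{1,\infty}_{\rm ul}(\log{\mathfrak L})^\gamma$.
Ioku, Ishige, and Kawakami \cite[Theorem 1.1]{IKK} proved that, given $T_*>0$, there is $\epsilon>0$
such that the datum $\varphi$ admits a solution in $\R^n\times(0,T)$
whenever $\tn{\varphi}_{\alpha;T^{1/\theta}}\le\epsilon$ and $T\le T_*$.
For conditions of Orlicz type see \cite{HI,M}.
\item[(3)] (Model singularity)
Let $\varphi_c(x):=|x|^{-n}[\log(e+1/|x|)]^{-\alpha-1}$.
The datum $\lambda\varphi_c$ admits a nonnegative local solution for small $\lambda>0$, and none for large $\lambda$.
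See \cite{HI,IKK}.
\item[(4)] (Duality and capacity)
Baras and Pierre \cite{BP} gave an exact abstract criterion for equations with a convex nonlinearity,
in which the datum is tested against a nonlinear functional of space-time test functions.
For $\theta=2$, criteria in terms of capacities and trace inequalities are known, also for supercritical exponents;
see \cite{BP,N} and the recent paper \cite{DP}.
Their necessary and sufficient versions hold with different, unspecified constants.
\item[(5)] (Small data)
For $\theta=2$ and concentrated data of small mass $m$, the logarithm of the lifespan has order $m^{-2/n}$.
See \cite{LN}, and \cite{T2} for a recent estimate in bounded domains.
\end{itemize}
In (2), (3), and the capacity criteria, an undetermined factor separates existence from nonexistence.
Our purpose is to remove this gap, for all nonnegative measures and including the borderline case.

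Let $G_t$ be the fractional heat kernel and $S(t)\mu:=G_t*\mu$.
We write $\|\cdot\|_r$ for the norm of $L^r(\R^n)$ and identify a function $\varphi$ with $\varphi\,dx$.
\begin{definition}
A measurable function $u$ is a solution to problem {\rm (P)} in $\R^n\times(0,T)$ if
$$
u(t)=S(t)\mu+\int_0^tS(t-s)|u(s)|^{p-1}u(s)\,ds
$$
almost everywhere in $\R^n\times(0,T)$, with absolutely convergent integrals.
For $\mu\ge0$, an almost everywhere finite $u\ge0$ satisfying this relation with ``$\ge$'' is a supersolution.
\end{definition}
Two constants enter the criterion:
\begin{equation}
\label{const}
\kappa:=\int_{\R^n}G_1^p\,dx,\qquad
a_*:=\frac q{\kappa^2}\int_0^1\left(\int_{\R^n}G_1^{p-1}\,S(1-s)[G_s^p]\,dx-\frac{\kappa^2}s\right)ds .
\end{equation}
We have $0<a_*<\infty$ (Lemma~\ref{Lastar}). If $\theta=2$, Gaussian integration gives
$$
\kappa=\frac{p^{-n/2}}{4\pi},\qquad
a_*=q\int_0^1\Big[\big(1-q^{-2}s\big)^{-\frac n2}-1\Big]\frac{ds}s .
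$$
For $\mu\ge0$ and $0<T\le R$, set $\omega_R(t):=1+a_*/\log(eR/t)$ and
\begin{equation}
\label{Lambda}
\Lambda(\mu;T,R):=\sup\left\{\int_0^T\omega_R(t)\|S(t)(h\mu)\|_p^p\,dt\,:\,h\ge0,\ \int h^p\,d\mu\le1\right\}.
\end{equation}
Thus $\Lambda^{1/p}$ is the norm of the linear map $h\mapsto S(t)(h\mu)$ on $L^p(\mu)$.
Our main result reads as follows.
\begin{theorem}
\label{T1}
Let $\mu$ be a nonnegative Radon measure in $\R^n$.
\begin{itemize}
\item[{\rm (i)}]
Problem {\rm (P)} has a nonnegative local-in-time solution if and only if there is $T\in(0,1]$ such that
\begin{equation}
\label{crit}
\int_0^T\left(1+\frac{a_*}{\log(e/t)}\right)\|S(t)(h\mu)\|_p^p\,dt\le\frac n\theta\int_{\R^n}h^p\,d\mu
\quad\mbox{for all Borel functions }h\ge0.
\end{equation}
In this case every signed datum $\mu'$ with $|\mu'|\le\mu$ also admits a local solution.
\item[{\rm (ii)}]
There is $c=c(n,\theta)>0$ with the following properties.
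If a nonnegative solution exists in $\R^n\times(0,T)$, then $\Lambda(\mu;T',T')\le\alpha$ for all $T'\in(0,cT]$.
If $\Lambda(\mu;T,T)\le\alpha$, then a nonnegative solution exists in $\R^n\times(0,cT)$.
\end{itemize}
\end{theorem}
Assertion (i) becomes false if $a_*$ is replaced by any other nonnegative number (Proposition~\ref{PA}).
In particular, the logarithmic term cannot be dropped.
Since $\Lambda$ is homogeneous of degree $p-1$ in $\mu$, the threshold value of $\lambda$
for the datum $\lambda\mu$ is exactly $(\alpha/\lim_{T\to0}\Lambda(\mu;T,1))^\alpha$.

Next we give the optimal form of \cite[Theorem 1.1]{IKK}. Put
$$
\epsilon_*:=\frac{\alpha^{3\alpha}}{(1+\alpha)^{1+\alpha}\kappa^\alpha},\qquad \ell(t):=\log\frac1t .
$$
\begin{theorem}
\label{T2}
{\rm (i)} There are $T_*\in(0,1)$ and $C>0$, depending only on $n$ and $\theta$, such that if
$\tn{\varphi}_{\alpha;T^{1/\theta}}\le\epsilon_*$ for some $T\in(0,T_*]$,
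then problem {\rm (P)} with $\mu=\varphi$ has a solution in $\R^n\times(0,T)$ satisfying
\begin{equation}
\label{est}
\|u(t)\|_\infty\le Ct^{-\alpha}\ell(t)^{-\alpha},\qquad
\tn{u(t)-S(t)\varphi}_{\gamma;T^{1/\theta}}\le C\ell(t)^{\gamma-\alpha}
\end{equation}
for $t\in(0,T)$ and $\gamma\in[0,\alpha]$.

\noindent{\rm (ii)} If $\mu\ge0$ and
$\liminf_{r\to0}\,[\log(1/|B(0,r)|)]^\alpha\mu(B(0,r))>\epsilon_*$,
then problem {\rm (P)} has no nonnegative local-in-time solution.
\end{theorem}
Since $\tn{S(t)\varphi}_{\alpha;\rho}\le\tn{\varphi}_{\alpha;\rho}$,
the estimates \eqref{est} imply properties (1.6) and (1.7) of \cite{IKK}.
The next two corollaries sharpen (3) and (5).
\begin{corollary}
\label{C1}
Let $\lambda_*:=\epsilon_*/(\theta n^\alpha|B(0,1)|)$.
If $|\varphi|\le\lambda_*\varphi_c+K$ for a constant $K$, then the datum $\varphi$ admits a local solution.
If $\varphi\ge0$ and $\varphi\ge\lambda\varphi_c$ near the origin for some $\lambda>\lambda_*$,
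then it admits no nonnegative local solution.
In particular, the constant $\epsilon_*$ in Theorem~{\rm\ref{T2}\,(i)} cannot be increased.
\end{corollary}
\begin{corollary}
\label{C2}
Let $\varphi\ge0$ be bounded and compactly supported with $\int\varphi\,dx=1$.
The supremum $T(m)$ of the existence times of nonnegative solutions with datum $m\varphi$ satisfies
$$
T(m)\asymp m^{a_*/\alpha}\exp\left(\alpha\kappa^{-1}m^{-1/\alpha}\right)\quad\mbox{as }m\to+0 .
$$
\end{corollary}
For example, for $\partial_tu=\Delta u+u^2$ in $\R^2$ we obtain
$$
a_*=2\log\tfrac43,\qquad\epsilon_*=2\pi,\qquad\lambda_*=\tfrac12,\qquad T(m)\asymp m^{2\log(4/3)}e^{8\pi/m}.
$$

To prove Theorem~\ref{T1} we follow the mass issuing from a point $y$ and denote by $g(y)$ the factor by which it grows.
We show that $g$ solves the Euler--Lagrange equation of \eqref{Lambda} up to a small error.
Both implications follow from this one two-sided estimate.
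The link between superlinear equations and weighted norm inequalities is taken from \cite{BP,KV},
and the auxiliary potential of Section~2.3 is a smoothed Wolff potential \cite{HW}.
For a single concentrated profile, the reduction to an ordinary differential equation for the mass is classical (see \cite{BKL}).
Torebek \cite{T1} recently used it, with the same constant $\kappa$, to construct positive solutions with zero datum for $\theta=2$.
Here the reduction is carried out to second order and for arbitrary data.

Section~2 contains estimates of the kernel and basic facts on minimal solutions.
The growth factor $g$ is studied in Section~3.
The two theorems and Corollary~\ref{C1} are proved in Section~4.
The Appendix treats Corollary~\ref{C2} and the optimality of $a_*$.

\section{Preliminaries}
The letters $C$ and $c$ denote positive constants, which depend only on $n$ and $\theta$ unless stated otherwise.
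Note that $\alpha\ge1/2$, $p\le3$, and $\alpha p=q$.
For $k>0$, the scaling $u\mapsto k^nu(kx,k^\theta t)$, $\mu\mapsto\mu_k$ with $\mu_k(E):=\mu(kE)$, preserves problem (P), and
$\Lambda(\mu_k;T,R)=\Lambda(\mu;k^\theta T,k^\theta R)$.

\subsection{Fundamental solutions}
The kernel $G_t(x)=t^{-\alpha}G_1(t^{-1/\theta}x)$ is a positive, smooth, radially decreasing probability density, and
$$
G_1(x)+|\nabla G_1(x)|\le C(1+|x|)^{-n-\theta}
$$
(see e.g.\ \cite{BJ}). In particular $t\|G_t\|_p^p=\kappa$.
We shall measure errors by the kernel
$$
H_t(x):=t^{-\alpha}\big(1+t^{-1/\theta}|x|\big)^{-n-\frac\theta4},\qquad H:=H_1 .
$$
\begin{lemma}
\label{Lmean}
Let $0<s\le t$. If $|F|\le H_s$ and $\int F\,dx=0$, then $|S(t-s)F|\le C(s/t)^{1/4}H_t$.
\end{lemma}
\pf
By scaling we may take $t=1$.
Splitting $\int G_r(z)H(x-z)\,dz$ at $|z|=|x|/2$, we see that $S(r)H\le CH$ for $r\le1$.
This settles the case $s\ge1/2$. For $s<1/2$ write
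$$
[S(1-s)F](x)=\int\big(G_{1-s}(x-z)-G_{1-s}(x)\big)F(z)\,dz .
$$
Since $H_s(z)\le s^{1/4}|z|^{-n-\theta/4}$ and $\theta/4<1$, the region $|z|\le1$ contributes at most
$$
CH(x)\int_{|z|\le1}|z|H_s(z)\,dz\le Cs^{1/4}H(x).
$$
In the region $|z|>1$ we have $H_s\le Cs^{1/4}H$, which gives the same bound.
\qed

The function $sG_s^p-\kappa G_s$ has mean zero and is bounded by $CH_s$. By Lemma~\ref{Lmean} we may define
$$
\Psi_t:=\int_0^tS(t-s)\big[sG_s^p-\kappa G_s\big]\frac{ds}s .
$$
\begin{lemma}
\label{Lastar}
We have $0<a_*<\infty$, and $p\,t\int G_t^{p-1}\Psi_t\,dx=\beta:=\kappa^2a_*/\alpha$ for all $t>0$.
\end{lemma}
\pf
By scaling, the left-hand side does not depend on $t$. For $t=1$ the identity is \eqref{const}, so $a_*$ is finite.
The functions $f_s:=S(1-s)G_1^{p-1}$ and $G_s^{p-1}$ are radially decreasing and nonconstant.
Chebyshev's correlation inequality for the probability measure $G_s\,dx$ gives
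$\int f_sG_s^p\,dx>\int f_sG_s\,dx\int G_s^p\,dx=\kappa^2/s$. Hence $a_*>0$.
\qed

\subsection{Minimal solutions}
For $\mu\ge0$ let $U_0:=0$ and $U_{k+1}(t):=S(t)\mu+\int_0^tS(t-s)U_k(s)^p\,ds$.
This sequence increases and lies below every supersolution.
If its limit $U$ is finite almost everywhere in $\R^n\times(0,T)$, then $U$ is a solution there, called the minimal solution.
For bounded $\mu$ it agrees with the unique bounded solution $u$ as long as the latter exists.
Moreover $\|u(t)\|_\infty$ is continuous for $t>0$, and $u$ can be continued as long as it stays bounded.
\begin{lemma}
\label{Lsign}
If $U$ is a solution in $\R^n\times(0,T)$ and $|\mu'|\le\mu$,
then the datum $\mu'$ admits a solution $u$ in $\R^n\times(0,T)$ with $|u|\le U$.
\end{lemma}
\pf
Let $u_k$ be the iterates for $\mu'$, with $u_0=0$.
If $|v|\le V$ and $|w-v|\le W-V$, then $\big||w|^{p-1}w-|v|^{p-1}v\big|\le W^p-V^p$.
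By induction, $|u_k|\le U_k$ and $|u_{k+1}-u_k|\le U_{k+1}-U_k$.
So $u_k$ converges almost everywhere, and the limit is a solution by dominated convergence.
\qed

We use the following result of Hisa and Ishige \cite{HI}.
\begin{lemma}
\label{LHI}
If problem {\rm (P)} has a nonnegative solution in $\R^n\times(0,T)$, then
$$
\sup_{x\in\R^n}\mu(B(x,\sigma))\le C\big[\log\big(e+T^{1/\theta}/\sigma\big)\big]^{-\alpha}
\quad\mbox{for }0<\sigma<T^{1/\theta}.
$$
\end{lemma}

\subsection{A one-point estimate}
Fix $\delta:=1/12$ and $r:=\min\{1,p-1\}$.
Let $\nu\ge0$ be a measure with bounded density and $N=N(\nu):=\sup_y\nu(B(y,1))$.
For $0<t\le1$ write $\varrho:=|y-z|^\theta/t$ and define
$$
m_\nu(y,t):=\int_{B(y,1)}\frac{d\nu(z)}{1+\varrho^\delta},\qquad
b_\nu:=m_\nu^{p-1},\qquad
E_\nu(y,t):=t\,\partial_tb_\nu(y,t)+N^{p-1}t^\delta .
$$
The function $b_\nu(y,\cdot)$ is nondecreasing, is either positive or identically zero,
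and decays like a power of $t$ as $t\to0$. Furthermore,
\begin{equation}
\label{bE}
b_\nu\le N^{p-1},\qquad\int_0^1E_\nu(y,t)\frac{dt}t\le CN^{p-1}.
\end{equation}
The next lemma says that, seen from $y$, the measure $\nu$ acts as a point mass,
with an error that is summable over all scales.
\begin{lemma}
\label{Lpoint}
Let $y\in\R^n$ and $0<t\le1$. Let $P$ and $Q^z$ $(z\in\R^n)$ be nonnegative functions with $P\le MH_t(\cdot-y)$ and
$$
|Q^z-P|\le M\varrho^\delta H_t(\cdot-y)\ \mbox{ if }\varrho\le1,\qquad
Q^z\le M\min\{\varrho,1/t\}^\delta H_t(\cdot-z)\ \mbox{ if }\varrho>1.
$$
Then $W:=\int Q^z\,d\nu(z)$ satisfies, with $C=C(n,\theta,M)$,
$$
t\int P\,\big|W^{p-1}-b_\nu(y,t)P^{p-1}\big|\,dx\le CE_\nu(y,t).
$$
\end{lemma}
\pf
Take $y=0$. Replace each function $f$ of $x$ by $t^\alpha f(t^{1/\theta}x)$.
This removes the factor $t$ in front of the integral and turns $H_t(\cdot-z)$ into $H(\cdot-\hat z)$, where $\hat z:=t^{-1/\theta}z$.
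Write $W=W_0+W_1$, according to $|z|<1$ and $|z|\ge1$.
Put $m:=m_\nu(0,t)$ and $d:=t\partial_tm_\nu(0,t)$, so that
$$
d=\delta\int_{B(0,1)}\frac{\varrho^\delta\,d\nu}{(1+\varrho^\delta)^2}
\asymp\int_{B(0,1)}\min\{\varrho^\delta,\varrho^{-\delta}\}\,d\nu,\qquad d\le m.
$$
The function $D:=W_0-mP$ satisfies
$$
|D|\le CdH+C\int_{\{|z|<1,\ \varrho>1\}}\varrho^\delta H(\cdot-\hat z)\,d\nu(z).
$$
Since $\min\{H(x),H(x-\hat z)\}\le CH(\hat z)$, we have
$H(x)^rH(x-\hat z)\le CH(\hat z)^r(H(x)+H(x-\hat z))$.
For $\varrho>1$ it follows that
$$
\int H^rH(\cdot-\hat z)\,dx\le C\varrho^{-r\alpha},\qquad
\|H(\cdot-\hat z)\|_{L^{p-1}(H\,dx)}\le C\varrho^{-\alpha^2}\ \mbox{ if }p>2 .
$$
Both $r\alpha$ and $\alpha^2$ exceed $2\delta$.
Hence $\int H^r|D|\,dx\le Cd$, and $\int H|D|^{p-1}dx\le Cd^{p-1}$ if $p>2$, by Minkowski's inequality.
If $m=0$, then $W_0=0$. Otherwise,
$$
P\,|W_0^{p-1}-(mP)^{p-1}|\le
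\left\{\begin{array}{ll}
m^{p-2}P^{p-1}|D| & \mbox{if }p\le2,\\[2pt]
Cm^{p-2}P^{p-1}|D|+CP|D|^{p-1} & \mbox{if }p>2.
\end{array}\right.
$$
The integral of the left-hand side is therefore at most $Cm^{p-2}d=Ct\partial_tb_\nu(0,t)$.

It remains to account for $W_1$.
We have $W\le CNt^{-\delta}$ in $\R^n$, and $W_1(x)\le CNt^{\alpha-\delta}$ for $|x|\le t^{-1/\theta}/2$.
The integral of $P$ outside this ball is at most $Ct^{1/4}$.
Since $W^{p-1}-W_0^{p-1}\le CW_1^rW^{p-1-r}$ and $p-1\le2$, we get
$$
\int P\,(W^{p-1}-W_0^{p-1})\,dx\le C(Nt^{-\delta})^{p-1}\big(t^{r\alpha}+t^{1/4}\big)\le CN^{p-1}t^\delta .
$$
This proves the lemma.
\qed

Apply the lemma with $P=G_t(\cdot-y)$ and $Q^z=G_t(\cdot-z)$. By \eqref{bE},
\begin{equation}
\label{wolff}
\left|\int_0^1\omega_R(t)\,S(t)\big[(S(t)\nu)^{p-1}\big](y)\,dt
-\kappa\int_0^1\omega_R(t)\,b_\nu(y,t)\frac{dt}t\right|\le CN^{p-1}
\end{equation}
for all $y\in\R^n$ and $R\ge1$.

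\section{Growth of the mass of bounded solutions}
In this section the constants may also depend on $K$, but never on $L$, $\varphi$, or $y$.
\begin{proposition}
\label{Pkey}
For each $K\ge1$ there are $L_0\ge1$ and $C>0$ with the following property.
Let $L\ge L_0$, and let $u$ be a bounded solution in $\R^n\times(0,1]$ with datum $0\le\varphi\in L^\infty$ such that
$$
t\|u(t)\|_\infty^{p-1}\le\eta(t):=\frac K{L+\ell(t)}\quad\mbox{for }0<t\le1 .
$$
Then there is a bounded function $g\ge1$ such that $\nu:=g\varphi\,dx$ satisfies
$C^{-1}N(\nu)\le\|u(1)\|_\infty\le CN(\nu)$ and
\begin{equation}
\label{key}
\left|\alpha\big(g(y)^{p-1}-1\big)-\kappa\int_0^1\left(1+\frac{a_*}{L+\ell(t)}\right)b_\nu(y,t)\frac{dt}t\right|\le\frac CL
\quad\mbox{for all }y\in\R^n.
\end{equation}
\end{proposition}
\pf
Throughout the proof $L$ is large. Note that $\eta$ is increasing and $\eta\le K/L$.

\smallskip\noindent\underline{Step 1.}
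We estimate the normalized fundamental solution associated with the bounded potential $V:=u^{p-1}$.
Let $\Gamma^y_t$ be the solution, constructed by iteration, of
$$
\Gamma_t^y=G_t(\cdot-y)+\int_0^tS(t-s)\big[V(s)\Gamma_s^y\big]\,ds .
$$
Then $G_t(\cdot-y)\le\Gamma^y_t\le e^{\sup V}G_t(\cdot-y)$, and $u(t)=\int\Gamma_t^z\varphi(z)\,dz$ by uniqueness. Set
$$
w(y,t):=\int\Gamma_t^y\,dx,\qquad P_t^y:=\frac{\Gamma_t^y}{w(y,t)},\qquad\zeta(y,t):=\int V(t)P_t^y\,dx .
$$
We have $0\le t\zeta\le\eta$, $w(y,t)=\exp\int_0^t\zeta(y,s)\,ds$, and
\begin{equation}
\label{Peq}
P_t^y=G_t(\cdot-y)+\int_0^tS(t-s)\big[(V(s)-\zeta(y,s))P_s^y\big]\,ds .
\end{equation}
The bracket has mean zero.
If $k:=\sup_{x,t}P^y_t(x)/H_t(x-y)$, which is finite, then Lemma~\ref{Lmean} gives
$|P^y_t-G_t(\cdot-y)|\le Ck\eta(t)H_t(\cdot-y)$.
Thus $k\le C+Ck/L$, and so $k\le C$. Consequently,
\begin{equation}
\label{PG}
|P_t^y-G_t(\cdot-y)|\le C\eta(t)H_t(\cdot-y),\qquad P_t^y\ge ct^{-\alpha}\ \mbox{ in }B(y,t^{1/\theta}).
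\end{equation}

Let $0<t_0:=|y-z|^\theta\le t\le1$ and $d(t):=\sup_x|P^y_t(x)-P^z_t(x)|/H_t(x-y)$.
Then $d\le C$ and $t|\zeta(y,t)-\zeta(z,t)|\le Cd(t)/L$.
Restart \eqref{Peq} at time $t_0$ for $y$ and for $z$, and subtract.
The difference at time $t_0$ and the source both have mean zero, so Lemma~\ref{Lmean} yields
$$
d(t)\le C\left(\frac{t_0}t\right)^{1/4}+\frac CL\int_{t_0}^t\left(\frac st\right)^{1/4}d(s)\frac{ds}s .
$$
Multiplying by $(t/t_0)^{1/8}$ and taking the supremum over $t$, we conclude that
\begin{equation}
\label{holder}
|P_t^y-P_t^z|\le C\varrho^{1/8}H_t(\cdot-y),\qquad
t|\zeta(y,t)-\zeta(z,t)|\le CL^{-1}\varrho^{1/8}\qquad\mbox{if }\varrho\le1 .
\end{equation}

\noindent\underline{Step 2.}
We apply the one-point estimate. Define
$$
g(y):=w(y,1),\qquad
Z(y,t):=\left(\frac{g(y)}{w(y,t)}\right)^{p-1}=\exp\left(\frac1\alpha\int_t^1\zeta(y,s)\,ds\right).
$$
Then $Z$ is nonincreasing in $t$, $1\le Z\le t^{-C/L}$, and
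\begin{equation}
\label{rep}
u(t)=\int P_t^z\,Z(z,t)^{-\alpha}\,d\nu(z).
\end{equation}
Taking $t=1$ and using \eqref{PG}, we get $N(\nu)\asymp\|u(1)\|_\infty$. In particular $N(\nu)^{p-1}\le C/L$.
By \eqref{holder} and the bound $0\le s\zeta\le K/L$,
\begin{equation}
\label{Zratio}
\left|\log\frac{Z(y,t)}{Z(z,t)}\right|\le\frac CL\times
\left\{\begin{array}{ll}\varrho^{1/8} & \mbox{if }\varrho\le1,\\ 1+\log\varrho & \mbox{if }\varrho>1.\end{array}\right.
\end{equation}
Hence $P=P_t^y$ and $Q^z=(Z(y,t)/Z(z,t))^\alpha P_t^z$ satisfy the assumptions of Lemma~\ref{Lpoint}.
By \eqref{rep}, $W^{p-1}=Z(y,t)V(t)$.

From now on $y$ is fixed. We translate it to the origin and omit it from the notation.
With $b:=b_\nu$ and $E:=E_\nu$ we have shown that
\begin{equation}
\label{first}
t\,\big\|Z(t)V(t)P_t-b(t)P_t^p\big\|_1\le CE(t),\qquad b\le\frac CL,\qquad\int_0^1E(t)\frac{dt}t\le\frac CL .
\end{equation}
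We also need the bound
\begin{equation}
\label{phi}
\phi(t):=b(t)/Z(t)\le C\eta(t).
\end{equation}
Evaluating \eqref{rep} at the origin and using \eqref{PG} and \eqref{Zratio}, we find
$\nu(B(0,s^{1/\theta}))\le C(Z(s)\eta(s))^\alpha$ for $s\le1$.
For $s_j:=\min\{2^jt,1\}$ we have $Z(s_j)\le Z(t)$ and $\eta(s_j)\le(1+j)\eta(t)$. Therefore
$$
m_\nu(0,t)\le C\sum_{j\ge0}2^{-\delta j}\nu(B(0,s_j^{1/\theta}))\le C(Z(t)\eta(t))^\alpha,
$$
which is \eqref{phi}.

\smallskip\noindent\underline{Step 3.}
We prove that, with $\beta$ as in Lemma~\ref{Lastar},
\begin{equation}
\label{ode}
t\zeta(t)Z(t)=\kappa b(t)+\beta b(t)\phi(t)+{\mathcal E}(t),\qquad\int_0^1|{\mathcal E}(t)|\frac{dt}t\le\frac CL .
\end{equation}
By \eqref{first}, $t\zeta Z=b\,t\|P_t\|_p^p+O(E)$. By \eqref{PG} and Taylor's formula,
$$
t\|P_t\|_p^p=\kappa+p\,t\int G_t^{p-1}(P_t-G_t)\,dx+O(\eta^{1+r})=\kappa+\beta\phi(t)+pJ(t)+O(\eta^{1+r}),
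$$
where $J(t):=t\int G_t^{p-1}\big(P_t-G_t-\phi(t)\Psi_t\big)\,dx$.
For each $\sigma>1$ we have $\int_0^1\eta^\sigma\,dt/t\le C_\sigma$, uniformly in $L$.
So it suffices to show that $\int_0^1b|J|\,dt/t\le C/L$.

Fix $t$. By \eqref{Peq}, $P_t-G_t-\phi(t)\Psi_t=\int_0^tS(t-s)F_s\,ds/s$, where
$$
F_s:=s(V(s)-\zeta(s))P_s-\phi(t)(sG_s^p-\kappa G_s).
$$
This function has mean zero, and $|F_s|\le C\eta(t)H_s$ by \eqref{phi}.
We combine Lemma~\ref{Lmean} with the bound $tG_t^{p-1}\le C$ and take the geometric mean of the two resulting estimates:
\begin{equation}
\label{J}
|J(t)|\le C\int_0^t\min\Big\{\eta(t)\Big(\frac st\Big)^{1/4},\|F_s\|_1\Big\}\frac{ds}s
\le C\int_0^t\Big(\frac st\Big)^{1/8}\big(\eta(t)\|F_s\|_1\big)^{1/2}\frac{ds}s .
\end{equation}
To estimate $\|F_s\|_1$, put $A_s:=sV(s)P_s-\phi(t)sG_s^p$. Then
$$
F_s=A_s-P_s\int A_s\,dx-\kappa\phi(t)(P_s-G_s).
$$
By \eqref{PG}, \eqref{first}, and \eqref{phi},
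$$
\|F_s\|_1\le2\|A_s\|_1+C\eta(t)^2\le C\left(\frac{E(s)}{Z(s)}+\eta(t)^2+|\phi(t)-\phi(s)|\right).
$$
Moreover,
$$
0\le\phi(t)-\phi(s)=\frac{b(t)-b(s)}{Z(t)}+\frac{b(s)}{Z(t)}\left(1-\frac{Z(t)}{Z(s)}\right)
\le\frac{b(t)-b(s)}{Z(t)}+C\eta(t)^2\log\frac ts .
$$
With $X(s,t):=E(s)+b(t)-b(s)$, this gives $\|F_s\|_1\le CX/Z(t)+C\eta(t)^2\log(et/s)$.
At time $t$, \eqref{phi} implies $b(\eta X/Z)^{1/2}=(b\eta\phi X)^{1/2}\le C(b\eta^2+X)$.
Inserting these bounds in \eqref{J}, we obtain
$$
b(t)|J(t)|\le Cb(t)\eta(t)^{3/2}+C\int_0^1\sigma^{1/8}X(\sigma t,t)\frac{d\sigma}\sigma .
$$
Since $b$ is nondecreasing, $\int_0^1(b(t)-b(\sigma t))\,dt/t\le b(1)\log(1/\sigma)$.
Thus $\int_0^1X(\sigma t,t)\,dt/t\le CL^{-1}\log(e/\sigma)$ by \eqref{first}, and \eqref{ode} follows.

\smallskip\noindent\underline{Step 4.}
We integrate \eqref{ode} in the variable $\tau=\ell(t)\in[0,\infty)$, denoting $d/d\tau$ by a dot. The equation reads
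\begin{equation}
\label{ode2}
\alpha\dot Z=\kappa b+\beta b\phi+{\mathcal E},\qquad Z|_{\tau=0}=1,\qquad Z|_{\tau=\infty}=g(y)^{p-1}.
\end{equation}
If $b\equiv0$, then \eqref{key} is immediate. So let $b>0$.
Multiplying \eqref{ode2} by $\phi=b/Z$ and using \eqref{phi}, we get
$$
\kappa\int_0^\infty b\phi\,d\tau=\alpha\int_0^\infty b\,\frac{\dot Z}Z\,d\tau+O(1/L).
$$
Set $\xi:=LZ/(L+\tau)$, so that $\dot Z/Z=(L+\tau)^{-1}+\dot\xi/\xi$.
By \eqref{ode2} and $b\le C/L$ we have $\xi\le C$, and by \eqref{phi} we have $\xi\ge cLb$.
Hence $|\log\xi|\le C+|\log(Lb)|$.
As $Lb$ is monotone with values in $(0,C]$, integration by parts gives
$$
\left|\int_0^\infty b\,\frac{\dot\xi}\xi\,d\tau\right|
\le2\sup_\tau b|\log\xi|+\int_0^\infty|\dot b|\,|\log\xi|\,d\tau
\le\frac CL+\frac1L\int_0^C(C+|\log x|)\,dx\le\frac CL .
$$
Since $\alpha\beta/\kappa=\kappa a_*$, it follows that
$$
\beta\int_0^\infty b\phi\,d\tau=\kappa a_*\int_0^\infty\frac{b\,d\tau}{L+\tau}+O(1/L).
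$$
Integrating \eqref{ode2} over $(0,\infty)$, we arrive at \eqref{key}.
\qed

\section{Proof of Theorems~\ref{T1} and \ref{T2}}
We begin with bounded data.
For $0\le\varphi\in L^\infty$, let $u$ be the corresponding bounded solution.
\begin{lemma}
\label{Lapriori}
There is $K_0=K_0(n,\theta)\ge1$ with the following property.
Suppose that the datum $\varphi$ admits a nonnegative solution in $\R^n\times(0,T)$,
that $t<T$, and that $u$ exists and satisfies $s\|u(s)\|_\infty^{p-1}\le1$ for $s\le t$. Then
$$
t\|u(t)\|_\infty^{p-1}\le K_0/\log(e+T/t).
$$
\end{lemma}
\pf
The minimal solution, restarted at time $t/2$, is a solution in $\R^n\times(0,T/2)$ with datum $u(t/2)$.
Lemma~\ref{LHI} with $\sigma=(t/2)^{1/\theta}$ therefore gives
$\|S(t/2)u(t/2)\|_\infty\le Ct^{-\alpha}[\log(e+T/t)]^{-\alpha}$.
Since $u(s)^{p-1}\le1/s$ on $(t/2,t)$, comparison for the linear equation gives $u(t)\le2S(t/2)u(t/2)$.
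\qed

Let $K:=2K_0$. Let $L\ge\max\{K_0,L_0\}$ be a large number, depending only on $n$ and $\theta$, to be fixed below.
Let $T_1=T_1(\varphi)\in(0,\infty]$ be the first time at which $t\|u(t)\|_\infty^{p-1}=K_0/L$,
with $T_1=\infty$ if there is no such time.
Lemma~\ref{Lapriori} has two consequences.
\begin{itemize}
\item[(a)] If a nonnegative solution exists in $\R^n\times(0,T)$, then $T_1\ge e^{-L}T$.
Indeed, if $T_1<T$, apply the lemma with $t=T_1$.
\item[(b)] If $T'\le T_1$ is finite, then for $t\le T'$
$$
t\|u(t)\|_\infty^{p-1}\le\frac{K_0}{\max\{L,\log(T'/t)\}}\le\frac K{L+\log(T'/t)} .
$$
So Proposition~\ref{Pkey} applies once $T'$ is scaled to $1$.
\end{itemize}
\begin{proposition}
\label{Pbdd}
Let $0\le\varphi\in L^\infty$.
\begin{itemize}
\item[{\rm (i)}] $\Lambda(\varphi;T',T')\le\alpha$ for every finite $T'\le T_1$.
\item[{\rm (ii)}] If $0<T\le R$ and $\Lambda(\varphi;T,R)\le\alpha$, then $T_1\ge cT[\log(eR/T)]^{-C}$.
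\end{itemize}
\end{proposition}
\pf
We shall use the identity
\begin{equation}
\label{weights}
\int_0^1\left|\frac1{L+\ell(t)}-\frac1{\log(eR/t)}\right|\frac{dt}t=\big|\log L-\log\log(eR)\big|,\qquad R\ge1 .
\end{equation}

(i) Scale $T'$ to $1$, and take $g$ and $\nu$ from Proposition~\ref{Pkey}.
Since $b_\nu\le N(\nu)^{p-1}\le C/L$, we deduce from \eqref{wolff}, \eqref{key}, and \eqref{weights} that
$$
\int_0^1\omega_1(t)S(t)\big[(S(t)\nu)^{p-1}\big](y)\,dt\le\alpha g(y)^{p-1}-\alpha+C\,\frac{1+\log L}L .
$$
We now fix $L$ so large that the right-hand side is at most $\alpha g(y)^{p-1}$, and apply Schur's test.
By H\"older's inequality, $(S(t)(h\varphi))^p\le(S(t)\nu)^{p-1}S(t)((h/g)^p\nu)$. Hence
$$
\int_0^1\omega_1(t)\|S(t)(h\varphi)\|_p^p\,dt\le\alpha\int(h/g)^pg^{p-1}\,d\nu=\alpha\int h^p\varphi\,dx .
$$

(ii) We may assume that $T_1<T$. Scale $T_1$ to $1$, and take $g$ and $\nu$ as before.
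Now $N:=N(\nu)\asymp\|u(1)\|_\infty=(K_0/L)^\alpha$, that is, $c\le N\le C$.
Choose $x_0$ with $\nu(B(x_0,1))\ge N/2$, and put
$$
\psi(x):=\min\{1,(2-|x-x_0|)_+\},\qquad\tilde\nu:=\psi\nu .
$$
Since $\psi$ is $1$-Lipschitz,
$$
|m_{\tilde\nu}(y,t)-\psi(y)m_\nu(y,t)|\le\int_{B(y,1)}|y-z|\varrho^{-\delta}\,d\nu(z)\le Nt^\delta .
$$
Thus $b_{\tilde\nu}\ge\psi^{p-1}b_\nu-Ct^{r\delta}$.
By \eqref{wolff} for $\tilde\nu$, together with \eqref{key} and \eqref{weights},
$$
\int_0^1\omega_R(t)S(t)\big[(S(t)\tilde\nu)^{p-1}\big](y)\,dt\ge\alpha(\psi g)(y)^{p-1}-C-C\log\log(eR).
$$
For $t\ge1$ we have $S(t)\tilde\nu\ge ct^{-\alpha}$ in $B(x_0,2t^{1/\theta})$. So, for $y\in\mathop{\rm supp}\psi$,
$$
\int_1^T\omega_R(t)S(t)\big[(S(t)\tilde\nu)^{p-1}\big](y)\,dt\ge c\log T .
$$
Add the last two inequalities and integrate with respect to $\tilde\nu$.
The left-hand side becomes $\int_0^T\omega_R\|S(t)\tilde\nu\|_p^p\,dt$.
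By the assumption with $h=\psi g$, this is at most $\alpha\int(\psi g)^{p-1}d\tilde\nu<\infty$.
Therefore $\log T\le C+C\log\log(eR)$.
In the original variables, $x:=\log(T/T_1)$ satisfies $x\le C+C\log(\log(eR/T)+x)$.
Hence $x\le C+C\log\log(eR/T)$, which is (ii).
\qed

\noindent{\bf Proof of Theorem~\ref{T1}.}
\underline{Necessity.}
Let $v$ be a nonnegative solution in $\R^n\times(0,T)$, and let $T'\le e^{-L}T/2$.
For $k\ge1$ and $0<s<T/2$ put $\varphi:=S(s)(\chi_{B(0,k)}\mu)\in L^\infty$.
The function $v(\cdot,s+\cdot)$ is a supersolution for the datum $\varphi$ in $\R^n\times(0,T/2)$.
By (a) and Proposition~\ref{Pbdd}~(i), $\Lambda(\varphi;T',T')\le\alpha$.
Given $h\ge0$ in $L^p(\mu)$, write $S(s)(h\chi_{B(0,k)}\mu)=\tilde h\varphi$.
Jensen's inequality gives $\int\tilde h^p\varphi\,dx\le\int h^p\,d\mu$. Thus
$$
\int_0^{T'}\omega_{T'}(t)\|S(t+s)(h\chi_{B(0,k)}\mu)\|_p^p\,dt\le\alpha\int h^p\,d\mu .
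$$
Letting $s\to0$ and $k\to\infty$, we obtain $\Lambda(\mu;T',T')\le\alpha$ from Fatou's lemma.
If $T'\le1$, then $\omega_1\le\omega_{T'}$ on $(0,T')$, and so \eqref{crit} holds on $(0,T')$.

\smallskip\noindent\underline{Sufficiency.}
Let $\Lambda(\mu;T,R)\le\alpha$ with $T\le R$.
Taking $h=\chi_{B(x,T^{1/\theta})}$, we see that $\sup_x\mu(B(x,T^{1/\theta}))<\infty$.
Hence $\varphi_j:=S(1/j)\mu$ is bounded.
It is the average of the translates $\mu^z$ of $\mu$ with respect to $G_{1/j}(z)\,dz$, so that
$$
\|S(t)(h\varphi_j)\|_p^p\le\int\|S(t)(h\mu^z)\|_p^p\,G_{1/j}(z)\,dz .
$$
As $\Lambda$ is translation invariant, it follows that $\Lambda(\varphi_j;T,R)\le\alpha$.
By Proposition~\ref{Pbdd}~(ii), the solutions $u_j$ with data $\varphi_j$ exist
up to the time $T_2:=cT[\log(eR/T)]^{-C}$ and satisfy $u_j(t)\le t^{-\alpha}$ there.
By Fatou's lemma, $\liminf_ju_j$ is a supersolution for the datum $\mu$.
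So the minimal solution exists in $\R^n\times(0,T_2)$.
The choice $R=1$ completes the proof of (i), and the choice $R=T$ that of (ii).
Signed data are covered by Lemma~\ref{Lsign}.
\qed

\noindent{\bf Proof of Theorem~\ref{T2}.}
Put $\rho:=T^{1/\theta}$ and ${\mathcal L}(s):=\log(e+1/s)$.
With a view to Corollary~\ref{C1}, we prove (i) under the weaker assumption
\begin{equation}
\label{weak}
\int_E|\varphi|\,dx\le\epsilon_*{\mathcal L}(|E|)^{-\alpha}\big(1+D/{\mathcal L}(|E|)\big)
\quad\mbox{for }E\subset B(z,\rho),\ z\in\R^n,
\end{equation}
where $D\ge0$ is fixed. The constants $T_*$ and $C$ may depend on $D$.
Below, $0<t\le T\le T_*$, the number $T_*$ is small, and $\ell=\ell(t)$.

\smallskip\noindent\underline{Step 1.}
Let $\|f\|_{k,\rho}:=\sup_z\|f\|_{L^k(B(z,\rho))}$. We have
\begin{equation}
\label{ul}
\begin{gathered}
\|S(t)f\|_{k,\rho}\le\|f\|_{k,\rho},\qquad\|S(t)f\|_\infty\le Ct^{-\alpha}\|f\|_{1,\rho},\\
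\|S(t)f\|_{p,\rho}\le(\kappa/t)^{1/p}(1+C_1t/T)\|f\|_{1,\rho},
\end{gathered}
\end{equation}
with $C_1=C_1(n,\theta)$. Only the last inequality needs comment.
Let $f\ge0$ and $\tilde G:=G_t\chi_{B(0,\rho)}$.
H\"older's inequality gives $(\tilde G*f)^p\le\|f\|_{1,\rho}^{p-1}\,\tilde G^p*f$,
whence $\|\tilde G*f\|_{p,\rho}\le\|G_t\|_p\|f\|_{1,\rho}$.
The remainder $(G_t-\tilde G)*f$ is pointwise at most $Ct\rho^{-n-\theta}\|f\|_{1,\rho}$.
Its $\|\cdot\|_{p,\rho}$-norm is therefore at most $C(t/T)T^{-1/p}\|f\|_{1,\rho}$.

Split $|\varphi|=f_1+f_2$, where $f_1$ is the part on the set where $|\varphi|>\lambda:=t^{-\alpha}\ell^{-q^2}$.
This set has measure at most $C/\lambda$ in each ball of radius $\rho$. By \eqref{weak},
$$
\|f_1\|_{1,\rho}\le\epsilon_*(\alpha\ell)^{-\alpha}\big(1+C\ell^{-1}\log\ell\big),\qquad
\|f_2\|_{p,\rho}\le C\lambda^{1/q}=Ct^{-1/p}\ell^{-q}.
$$
Set $A:=(\alpha/(p\kappa))^\alpha$, so that $\epsilon_*\alpha^{-\alpha}=A/q$ and $\kappa A^p=\alpha A/p$. Then \eqref{ul} yields
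\begin{equation}
\label{lin}
\begin{gathered}
(t/\kappa)^{1/p}\|S(t)|\varphi|\|_{p,\rho}\le A\ell^{-\alpha}(1+C_1t/T)\big(1/q+C\ell^{-1}\log\ell\big),\\
\|S(t)|\varphi|\|_\infty\le Ct^{-\alpha}\ell^{-\alpha}.
\end{gathered}
\end{equation}

\noindent\underline{Step 2.}
Let $Y(t):=A\ell^{-\alpha}(1+C_1t/T)(1+\ell^{-1/2})$.
We claim that the iterates $U_k$ for the datum $|\varphi|$ satisfy, for a suitable constant $M$,
\begin{equation}
\label{ind}
\|U_k(t)\|_{p,\rho}\le(\kappa/t)^{1/p}Y(t),\qquad\|U_k(t)\|_\infty\le Mt^{-\alpha}\ell^{-\alpha}.
\end{equation}
This is clear for $k=0$. Assume it for $k$.
We have $Y(s)^p\le A^p\ell(s)^{-q}(1+p\ell(s)^{-1/2}+C\ell(s)^{-1}+Cs/T)$,
and $\int_0^1[(1-\sigma)^{-1/p}-1]\,d\sigma/\sigma<\infty$. Hence
\begin{equation}
\label{vol}
\kappa\int_0^t\left(1-\frac st\right)^{-1/p}Y(s)^p\frac{ds}s
\le A\ell^{-\alpha}\left(\frac1p+\frac{2\alpha}{2\alpha+1}\ell^{-1/2}+\frac C\ell\right).
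\end{equation}
Since $1/p+1/q=1$, it follows from \eqref{ul}, \eqref{lin}, and \eqref{vol} that
$$
(t/\kappa)^{1/p}\|U_{k+1}(t)\|_{p,\rho}
\le A\ell^{-\alpha}(1+C_1t/T)\left(1+\frac{2\alpha}{2\alpha+1}\ell^{-1/2}+\frac{C\log\ell}\ell\right)\le Y(t).
$$
For the second bound, split the Duhamel integral at $t/2$.
Use the $L^\infty$ estimate in \eqref{ul} and \eqref{vol} on $(0,t/2)$, and the second bound in \eqref{ind} on $(t/2,t)$.
This gives
$$
\|U_{k+1}(t)\|_\infty\le(C+CM^p/\ell)\,t^{-\alpha}\ell^{-\alpha}.
$$
Choosing first $M$ large and then $T_*$ small, we obtain \eqref{ind} for $k+1$.

By Lemma~\ref{Lsign} there is a solution $u$ with $|u|\le\lim_kU_k$.
By \eqref{ul}, \eqref{lin}, \eqref{ind}, and \eqref{vol}, the function $v:=u(t)-S(t)\varphi$ satisfies
$\|v\|_{1,\rho}\le C\ell^{-\alpha}$ and $\|v\|_\infty\le Ct^{-\alpha}\ell^{-\alpha}$.
Thus $\int_E|v|\,dx\le C\ell^{-\alpha}\min\{1,t^{-\alpha}|E|\}$ for $E\subset B(z,\rho)$.
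Since ${\mathcal L}(s)^\gamma\min\{1,t^{-\alpha}s\}\le C\ell^\gamma$ for all $s>0$, we get \eqref{est}. This proves (i).

\smallskip\noindent\underline{Step 3.}
We prove (ii). Suppose that a nonnegative local solution exists, and let $\epsilon>0$ be smaller than the lower limit in (ii).
We must show that $\epsilon\le\epsilon_*$.
By Theorem~\ref{T1}, \eqref{crit} holds for some $T<1$. Dropping the logarithmic term and dualizing, we have
\begin{equation}
\label{dual}
\int\xi^q\,d\mu\le\alpha^\alpha\int_0^T\|f(t)\|_q^q\,dt,\qquad\xi:=\int_0^TS(t)f(t)\,dt,\quad f\ge0 .
\end{equation}
Take $f(t)=\ell(t)^{-\vartheta}G_t^{p-1}$ with $1/q<\vartheta<1$.
The right-hand side equals $\alpha^\alpha\kappa\,\ell(T)^{1-q\vartheta}/(q\vartheta-1)$.

Let $0<\kappa'<\kappa$. By scaling and continuity there is $\sigma>0$ such that
$S(t)G_t^{p-1}\ge\kappa'/t$ in $B(0,\sigma t^{1/\theta})$.
Hence, for $\tau>\ell(T)$,
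$$
\xi\ge X(\tau):=\kappa'\,\frac{\tau^{1-\vartheta}-\ell(T)^{1-\vartheta}}{1-\vartheta}
\quad\mbox{in }B(0,\sigma e^{-\tau/\theta}).
$$
The $\mu$-measure of this ball is at least $\epsilon(\alpha\tau)^{-\alpha}$ for $\tau\ge\tau_0$, where $\tau_0$ does not depend on $\vartheta$.
Therefore
$$
\int\xi^q\,d\mu\ge\epsilon\int_{\tau_0}^\infty(X^q)'(\tau)(\alpha\tau)^{-\alpha}\,d\tau
=\frac{\epsilon q(\kappa')^q}{\alpha^\alpha(1-\vartheta)^\alpha}
\int_{\tau_0}^\infty\tau^{-q\vartheta}\Big(1-\big(\ell(T)/\tau\big)^{1-\vartheta}\Big)^\alpha d\tau .
$$
Multiply \eqref{dual} by $q\vartheta-1$, let $\vartheta\to1/q$, and then let $\kappa'\to\kappa$.
We obtain $\epsilon q\kappa^qp^\alpha\alpha^{-\alpha}\le\alpha^\alpha\kappa$, which is $\epsilon\le\epsilon_*$.
\qed

\noindent{\bf Proof of Corollary~\ref{C1}.}
For $s=|B(0,\sigma)|\to0$, integration in polar coordinates gives
$$
\int_{B(0,\sigma)}\lambda\varphi_c\,dx
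=\frac\lambda{\lambda_*}\,\epsilon_*{\mathcal L}(s)^{-\alpha}\big(1+O(1/{\mathcal L}(s))\big).
$$
The nonexistence assertion now follows from Theorem~\ref{T2}~(ii).
The function $\varphi_c$ is radially decreasing near the origin and bounded away from it.
So $\int_E\varphi_c\,dx\le\int_{B(0,\sigma)}\varphi_c\,dx+C|E|$ whenever $|E|=s$ is small.
Thus $\lambda_*\varphi_c+K$ satisfies \eqref{weak} for some $D$ and all small $\rho$, and existence follows.
The same estimates show that $\tn{\lambda\varphi_c}_{\alpha;\rho}\to\epsilon_*\lambda/\lambda_*$ as $\rho\to0$.
This gives the last assertion.
\qed

\begin{remark}
The characterization in Theorem~{\rm\ref{T1}} concerns nonnegative data.
For sign-changing data we obtain only a sufficient condition, which takes no account of cancellation.
The proof also uses that $p$ is critical, through the logarithmic decay in Lemma~{\rm\ref{Lapriori}},
and we make no claim for larger exponents.
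\end{remark}

\appendix
\section{Appendix}
For $a\ge0$, let $\Lambda_a$ be defined by \eqref{Lambda} with $a$ in place of $a_*$.
Fix a bounded, compactly supported function $\varphi\ge0$ with $\int\varphi\,dx=1$.
\begin{lemma}
\label{LA}
For $m>0$ and $1\le T\le R$,
$$
\Lambda_a(m\varphi;T,R)=\kappa m^{p-1}\left(\log T+a\log\frac{\log(eR)}{\log(eR/T)}+O(1)\right),
$$
where the bound on $O(1)$ depends only on $n$, $\theta$, $a$, and $\varphi$.
\end{lemma}
\pf
By homogeneity we may take $m=1$. Young's and H\"older's inequalities give
$$
\|S(t)(h\varphi)\|_p^p\le\min\{\kappa/t,\|\varphi\|_\infty^{p-1}\}\int h^p\varphi\,dx .
$$
For $h=1$ and $t\ge1$, the estimate $\|S(t)\varphi-G_t\|_p\le Ct^{-1/p-1/\theta}$ gives
$\|S(t)\varphi\|_p^p\ge\kappa/t-Ct^{-1-1/\theta}$.
It remains to integrate both bounds against the weight.
\qed

\noindent{\bf Proof of Corollary~\ref{C2}.}
Let $\bar T$ be the right-hand side of the asserted relation.
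Then $\log\bar T+a_*\log\log(e\bar T)=\alpha\kappa^{-1}m^{1-p}+O(1)$ as $m\to0$.
By Lemma~\ref{LA}, there is $C>1$ such that, for small $m$,
the number $\Lambda(m\varphi;T,T)$ is less than $\alpha$ at $T=\bar T/C$ and greater than $\alpha$ at $T=C\bar T$.
The corollary follows from Theorem~\ref{T1}~(ii).
\qed

\begin{proposition}
\label{PA}
Replace $a_*$ in \eqref{crit} by $a\ge0$.
If $a<a_*$, the resulting condition is not sufficient for the existence of a nonnegative local solution.
If $a>a_*$, it is not necessary.
\end{proposition}
\pf
By Theorem~\ref{T1} it suffices, given $0\le a<a'$, to find $\mu\ge0$ such that
$\Lambda_a(\mu;1,1)\le\alpha$ and $\Lambda_{a'}(\mu;T,1)>\alpha$ for all $T\in(0,1]$.
For large integers $j$, define $m_j$ and $\mu_j$ by
$$
\kappa m_j^{p-1}\Big(j+\frac{a+a'}2\log j\Big)=\alpha,\qquad
\mu_j(x):=m_je^{jn/\theta}\varphi(e^{j/\theta}x).
$$
By scaling and Lemma~\ref{LA}, for fixed $T\in(0,1]$ we have
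$\Lambda_a(\mu_j;T,1)=\kappa m_j^{p-1}(j+a\log j+O(1))$ as $j\to\infty$, and likewise for $a'$.
So $\Lambda_a(\mu_j;1,1)<\alpha$ for $j\ge j_0$, while for each $T$ we have $\Lambda_{a'}(\mu_j;T,1)>\alpha$ once $j$ is large.

If $f_1,f_2\ge0$ are bounded and compactly supported, then
$$
\limsup_{|x|\to\infty}\Lambda_a(f_1+f_2(\cdot-x);1,1)\le\max_{i=1,2}\Lambda_a(f_i;1,1).
$$
Indeed, truncating $G_t$ to $B(0,\rho)$ changes the operator norm $\Lambda_a^{1/p}$ by at most
$C\int_{|z|>\rho}G_1\,dz$, uniformly in $x$, by Young's inequality.
For the truncated kernel the two contributions have disjoint supports when $|x|$ is large.

We can therefore choose points $x_j$ inductively, tending to infinity and far apart,
so that every partial sum of $\mu:=\sum_{j\ge j_0}\mu_j(\cdot-x_j)$ has $\Lambda_a(\cdot\,;1,1)<\alpha$.
By monotone convergence, $\Lambda_a(\mu;1,1)\le\alpha$.
On the other hand, $\Lambda_{a'}(\mu;T,1)\ge\sup_j\Lambda_{a'}(\mu_j;T,1)>\alpha$ for every $T\in(0,1]$.
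\qed

\end{document}
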